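\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\IG}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{Three colors suffice for fan-crossing drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the edges of every simple fan-crossing drawing can be colored with three colors so that crossing edges get different colors.
It follows that a graph has thickness at most three if it has a simple drawing in which no edge crosses two independent edges.
This was known only for strongly fan-planar graphs.
The number of colors is optimal, even if the graph may be redrawn within this class.
Two colors suffice for weakly fan-planar drawings of bipartite graphs, and $O(k^2)$ colors suffice if no edge crosses $k+1$ independent edges.
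\end{abstract}

\section{Introduction}

Classes of beyond-planar graphs are defined by excluding certain patterns of crossings from a drawing; see~\cite{DLM} for a survey.
We ask how many crossing-free layers are needed to display such a drawing.
Let us call a drawing \emph{$c$-colorable} if its edges can be colored with $c$~colors so that crossing edges get different colors.

\textbf{Thickness.}
The \emph{thickness} of a graph is the least number of planar subgraphs that together contain all its edges~\cite{Tutte63}.
A graph with a $c$-colorable drawing has thickness at most~$c$.
A drawing with at most $k$ crossings per edge can be colored greedily with $k+1$ colors, but this argument gives nothing when an edge may have arbitrarily many crossings.
One can then still bound the thickness by counting edges: by the theorem of Nash-Williams~\cite{NW}, a graph is a union of $c$~forests if each subgraph on $n$~vertices has at most $c(n-1)$ edges.

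\textbf{Fan-planar and fan-crossing graphs.}
Fan-planarity, due to Kaufmann and Ueckerdt~\cite{KU}, involves three patterns.
Each consists of an edge~$e$ and two edges $f,f'$ that cross it.
\begin{itemize}
\item[(I)] The edges $f$ and $f'$ are independent.
\item[(II)] They have a common endpoint and, when directed away from it, cross~$e$ in opposite directions.
\item[(III)] They have a common endpoint, and the closed curve formed by parts of $e$, $f$, and~$f'$ encloses both endpoints of~$e$.
\end{itemize}
A drawing is \emph{adjacency-crossing} if it avoids~(I), \emph{weakly fan-planar} if it avoids (I) and~(II), and \emph{strongly fan-planar} if it avoids all three patterns.
It is \emph{fan-crossing} if, for every edge~$e$, all edges crossing~$e$ have a common endpoint.
A graph carries one of these names if it has such a drawing.
Weakly fan-planar drawings are fan-crossing, and fan-crossing drawings are adjacency-crossing.
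For the graph classes, Cheong et al.~\cite{CFKPS} and Brandenburg~\cite{Br} showed that
\[
\text{strongly fan-planar}\subsetneq\text{weakly fan-planar}\subsetneq\text{fan-crossing}=\text{adjacency-crossing}.
\]

Cheong, Pfister, and Schlipf~\cite{CPS} proved that strongly fan-planar drawings are $3$-colorable, and $2$-colorable if the graph is bipartite.
Their proof classifies the chordless cycles of the intersection graph of the edges, and it needs the absence of all three patterns.
For the larger classes, the best bound on the thickness that we are aware of is five, which follows from the bound of $5n-10$ on the number of edges~\cite{AK,CFKPS}.
More generally, Hendrey, Karol, and Wood~\cite{HKW} call a drawing \emph{$k$-matching-planar} if no edge is crossed by $k+1$ pairwise independent edges.
They prove that simple drawings of this kind are $O(k^3\log k)$-colorable.

\textbf{Our Contribution.}
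We prove that every fan-crossing drawing is $3$-colorable (Theorem~\ref{thm:main}).
Hence forbidding pattern~(I) alone already forces thickness at most three.
The bipartite result of~\cite{CPS} extends to weakly fan-planar drawings (Theorem~\ref{thm:bip}).
Together, these results answer the first open problem of~\cite{CPS}.
We also answer its last open problem, by giving a strongly fan-planar graph that has no $2$-colorable adjacency-crossing drawing (Theorem~\ref{thm:lower}).
Finally, we reduce the bound for $k$-matching-planar drawings to~$O(k^2)$ (Theorem~\ref{thm:k}).

The main proof does not classify cycles.
It colors each edge according to the common endpoint of the edges crossing it.
The resulting constraints form a graph on the vertices, and we show that a minimal obstruction to $3$-coloring this graph would be outerplanar.

Our lower bound concerns drawings.
Whether some fan-planar graph has thickness exactly three is not decided here.

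\section{Preliminaries}

All graphs are finite and have no loops or multiple edges.
All drawings are \emph{simple}: two edges share at most one point, which is a common endpoint or a proper crossing, and no three edges cross in one point.
Except when we check pattern~(III), we regard drawings as lying on the sphere.
The \emph{intersection graph}~$\IG$ of a drawing has the edges as its vertices, with two of them adjacent if they cross.
So a drawing is $c$-colorable if and only if $\IG$~is.
For points $p,q$ on an edge~$e$, we write $e[p,q]$ for the part of~$e$ between them.

We use three standard facts.
\begin{itemize}
\item[(T)] If a simple closed curve made of parts of edges turns from one edge to the other at a crossing, then the two parts that it does not use at this crossing start on the same side of it.
\item[(C)] A graph that is not $3$-colorable, but all of whose proper induced subgraphs are, is connected, has minimum degree at least three, and has no \emph{clique cutset}, that is, no clique whose removal disconnects it.
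\item[(H)] A graph is planar if its edges can be represented by arcs, avoiding all vertices other than their ends, so that the arcs of independent edges are disjoint.
\end{itemize}
Fact~(H) is a special case of the Hanani--Tutte theorem~\cite{Tutte70}.
It allows the arcs of adjacent edges to cross and, after a small perturbation, also to overlap.

\section{Characterizing the anchor graph}
\label{sec:anchor}

In this section we fix a fan-crossing drawing such that \emph{$\IG$ is connected and every edge is crossed at least three times}.
The edges crossing an edge~$e$ then have a unique common endpoint.
Following~\cite{CPS}, we call it the \emph{anchor} of~$e$, and we denote it by~$\alpha(e)$.
It is not an endpoint of~$e$, since adjacent edges do not cross.

Let $e$ and~$f$ cross in a point~$x$.
Then $u=\alpha(f)$ is an endpoint of~$e$ and $z=\alpha(e)$ is an endpoint of~$f$; in particular, $u\neq z$.
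We call the unordered pair~$uz$ the \emph{label} of~$x$.
The \emph{anchor graph}~$\A$ has the anchors as its vertices and the labels as its edges.
The arcs $e[u,x]$ and $f[z,x]$ are the \emph{legs} of~$x$, and their union~$\lambda(x)$ is its \emph{link}.
The link is a simple arc from~$u$ to~$z$ that contains no other vertex.

A leg of~$x$ is \emph{free} if it contains no crossing other than~$x$.
A crossing on a leg of~$x$ is \emph{foreign} (to~$x$) if its label differs from that of~$x$.
If $e=uv$, then a foreign crossing on the leg~$e[u,x]$ has label~$vz$.
We call~$x$ and its link \emph{pure} if neither leg contains a foreign crossing.

\begin{lemma}\label{lem:oneleg}
At most one leg of a crossing contains a foreign crossing.
\end{lemma}
\begin{proof}
Let $e=uv$ and $f=zy$ cross in~$x$, where $\alpha(f)=u$ and $\alpha(e)=z$.
Suppose that an edge $f'=zy'$ with anchor~$v$ crosses~$e[u,x]$ in~$x_1$, and that an edge $e'=uv'$ with anchor~$y$ crosses~$f[z,x]$ in~$x_2$.

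At least three edges cross~$f'$, all incident to~$v$, and at least three edges cross~$e'$, all incident to~$y$.
We choose an edge $g\neq e$ crossing~$f'$ and an edge $h\neq f$ crossing~$e'$ such that
\begin{equation}\label{eq:choice}
g\neq h,\quad g\neq vv',\quad g\text{ does not cross }e',\quad h\text{ does not cross }f'.
\end{equation}
If $v'\neq y'$, then $e'$ and~$f'$ are independent, so no edge crosses both, and it is enough to pick $g\notin\{e,vv'\}$.
If $v'=y'$, we pick $g\notin\{e,vy\}$ and $h\notin\{f,vy\}$.
Then $y\notin g$ and $v\notin h$, which gives the first and the last two conditions.
The second holds because $g$ crosses~$f'$, which is incident to~$v'$.

Let $x_3$ be the crossing of $g$ and~$f'$, and $x_4$ that of $h$ and~$e'$.
Consider the simple closed curves
\begin{align*}
Z_1&=e[x_1,v]\cup g[v,x_3]\cup f'[x_3,x_1],\\
Z_2&=f[x_2,y]\cup h[y,x_4]\cup e'[x_4,x_2].
\end{align*}
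They cross in~$x$.
The only vertex on~$Z_1$ is~$v$, the only vertex on~$Z_2$ is~$y$, and the six edges involved are distinct.
Hence any further common point is a crossing of one of $e,g,f'$ with one of $f,h,e'$.
We exclude the eight remaining pairs.
\begin{itemize}
\item The pairs $e,e'$ and $f',f$ are adjacent.
\item The pairs $g,e'$ and $f',h$ do not cross by~\eqref{eq:choice}.
\item If $f'$ crosses~$e'$, then $v\in e'$ and so $e'=e$.
If $g$ crosses~$f$, then $u\in g$ and so $g=e$.
If $e$ crosses~$h$, then $z\in h$ and so $h=f$.
\item If $g$ crosses~$h$, then $g$ contains $\alpha(h)\in\{u,v'\}$, so $g=e$ or $g=vv'$.
\end{itemize}
Thus $Z_1$ and~$Z_2$ meet in a single point, where they cross.
This contradicts the Jordan curve theorem. \qed
\end{proof}

\begin{corollary}\label{cor:disjoint}
Crossings with disjoint labels have disjoint links.
\end{corollary}
\begin{proof}
Let $x$ and~$x'$ have disjoint labels $uz$ and~$ww'$, and suppose that their links meet.
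They have no vertex in common.
An edge that carries a leg has its anchor in the label, so no edge carries a leg of both.
Hence the links meet in a crossing~$p$ of two legs, say of $e[u,x]$ with $\alpha(e)=z$ and $f[w,x']$ with $\alpha(f)=w'$.
As $e$ and~$f$ cross, we have $e=uw'$ and $f=wz$.
The label of~$p$ is~$w'z$, and its legs are $e[w',p]$ and~$f[z,p]$.
The first contains~$x$ and the second contains~$x'$.
Both are foreign to~$p$, contradicting Lemma~\ref{lem:oneleg}. \qed
\end{proof}

In the next two lemmas, $\B$ is a connected induced subgraph of~$\A$ that has minimum degree at least three and no clique cutset.
Our aim is to draw the edges of~$\B$ without touching the edges of the given drawing.

\begin{lemma}\label{lem:pure}
Let the label of a crossing~$x$ be an edge of~$\B$.
If one leg of~$x$ is free, then $x$ is pure.
\end{lemma}
\begin{proof}
Let $e=uv$ and $f=zy$ cross in~$x$, where $\alpha(f)=u$ and $\alpha(e)=z$, and let $f[z,x]$ be free.
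Suppose that an edge $f'=zy'$ with anchor~$v$ crosses~$e[u,x]$ in~$x'$.
Let $x''$ be a crossing that is consecutive to~$x'$ along~$f'$, and let $g=vt$ be the edge that crosses~$f'$ there.
We consider the simple closed curve
\[
Z=e[x',v]\cup g[v,x'']\cup f'[x'',x'],
\]
whose only vertex is~$v$; see Fig.~\ref{fig:pure}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,vx/.style={circle,fill,inner sep=1.4pt}]
\draw[line width=4pt,black!18] (-1.7,0)--(3,0)--(3,1.7)--(-0.6,1.7)--(-0.6,0.9)--(-1.7,0.9)--cycle;
\draw (-3,0)--(3,0);
\draw (0.7,0.9)--(0.7,-1.5);
\draw (0.7,0.9)--(-1.7,0.9)--(-1.7,-0.55);
\draw (3,0)--(3,1.7)--(-0.6,1.7)--(-0.6,0.4);
\draw (-3,0)--(-3,-1.05)--(1.5,-1.05);
\node[vx,label=left:$u$] at (-3,0) {};
\node[vx,label=right:$v$] at (3,0) {};
\node[vx,label=right:$z$] at (0.7,0.9) {};
\node[vx,label=right:$y$] at (0.7,-1.5) {};
\node[vx,label=right:$y'$] at (-1.7,-0.55) {};
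\node[vx,label=right:$t$] at (-0.6,0.4) {};
\node[vx] at (1.5,-1.05) {};
\node[above left] at (-1.7,0) {$x'$};
\node[above left] at (-0.6,0.9) {$x''$};
\node[above right] at (0.7,0) {$x$};
\node[below] at (2,0) {$e$};
\node[right] at (0.7,-0.55) {$f$};
\node[above] at (0.1,0.9) {$f'$};
\node[below] at (2,1.7) {$g$};
\node[below] at (-1,-1.05) {$h$};
\node[right] at (3.05,1) {$Z$};
\end{tikzpicture}
\caption{The curve $Z$ (gray) in the proof of Lemma~\ref{lem:pure}.}
\label{fig:pure}
\end{figure}

We first show that $Z$ separates $u$ from~$z$.
The edge~$f$ is adjacent to~$f'$, and it does not cross~$g$ because $u\notin g$.
So $f$ meets~$Z$ only in~$x$, and $z$ and~$y$ lie on different sides.
Choose an edge $h\notin\{e,uy'\}$ that crosses~$f$.
It is incident to~$u$, and it crosses~$f$ between $x$ and~$y$, since $f[z,x]$ is free.
The edge~$h$ is adjacent to~$e$.
It does not cross~$f'$, because $v\notin h$.
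It does not cross~$g$ either, because $\alpha(g)\in\{z,y'\}$ and $h$ contains neither of these vertices.
Following $h$ and then~$f$, we get from $u$ to~$y$ without meeting~$Z$.
So $u$ and~$z$ lie on different sides.

If $x''$ were between $x'$ and~$y'$, the two parts not used by~$Z$ at~$x'$ would be $e[x',u]$ and~$f'[x',z]$.
They do not meet~$Z$ again, so (T) would place $u$ and~$z$ on the same side.
Hence $x''$ lies between $z$ and~$x'$.
The two parts not used at~$x''$ are then $f'[x'',z]$ and~$g[x'',t]$.
They do not meet~$Z$ again, so by~(T) the vertex~$t$ lies on the side of~$z$.

The crossing~$x'$ has label~$vz$, and its leg $e[v,x']$ contains the foreign crossing~$x$.
By Lemma~\ref{lem:oneleg}, the crossing~$x''$ on its other leg is not foreign.
So $\alpha(g)=z$, and $Z$ is contained in $\lambda(x')\cup\lambda(x'')$, two links with label~$vz$.
By Corollary~\ref{cor:disjoint}, each component of $\A-\{v,z\}$ lies on one side of~$Z$.

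Now let $w\notin\{u,v\}$ be a neighbor of~$z$ in~$\B$.
We claim that $w$ lies on the side of~$z$.
For $w=t$ we have seen this.
Otherwise $w$ is an endpoint of neither $e$ nor~$g$, and we show that any link with label~$zw$ avoids~$Z$.
One of its legs lies on an edge that is incident to~$z$ and has anchor~$w$.
This edge is different from $e$, $g$, and~$f'$.
It is adjacent to~$f'$, and it crosses neither $e$ nor~$g$, as these do not contain~$w$.
The other leg lies on an edge that is incident to~$w$ and has anchor~$z$.
This edge, too, is different from $e$, $g$, and~$f'$.
It crosses neither $e$ nor~$g$, as these do not contain~$z$.
It also avoids $f'[x'',x']$, because $x''$ and~$x'$ are consecutive crossings.
This proves the claim.

Therefore $u$ and~$w$ lie in different components of $\A-\{v,z\}$.
Since $vz$ is an edge of~$\A$ and $\B$ is induced, $\{v,z\}\cap V(\B)$ is a clique cutset of~$\B$, a contradiction. \qed
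\end{proof}

\begin{lemma}\label{lem:free}
Every edge of~$\B$ is the label of a crossing with two free legs.
\end{lemma}
\begin{proof}
Let $uz$ be an edge of~$\B$, and take any crossing with this label.
By Lemma~\ref{lem:oneleg}, one of its legs contains no foreign crossing.
Let $x_1$ be the first crossing on this leg, counted from the vertex.
It has label~$uz$ and a free leg, so it is pure by Lemma~\ref{lem:pure}.
As long as the other leg of~$x_i$ is not free, let $x_{i+1}$ be the first crossing on that leg.
Inductively, every~$x_i$ has label~$uz$, has a free leg, and is pure.
We must show that the sequence ends.

The existence of~$x_1$ shows that every edge of~$\B$ has a pure link.
Pure links with different labels meet only in common endpoints.
Indeed, they cannot share a crossing, since a crossing has only one label, and two legs that overlap along an edge do share a crossing.
As $\B$ has no cut vertex and no vertex of degree one, it contains a path from $u$ to~$z$ that avoids the edge~$uz$.
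Concatenating pure links along this path gives a simple arc~$\delta$ from $u$ to~$z$ that meets each~$\lambda(x_i)$ only in $u$ and~$z$.
Of the two closed disks bounded by $\delta\cup\lambda(x_i)$, let $D_i$ be the one into which the two unused parts at~$x_i$ do \emph{not} start; see~(T).
We claim that $D_{i+1}\subsetneq D_i$ for~$i\geq2$.
Since there are finitely many crossings, this proves the lemma.

Exchanging $u$ and~$z$ if necessary, we have edges $e\neq e'$ at~$u$ and $f\neq f'$ at~$z$ with
\[
x_{i-1}=e\cap f,\qquad x_i=e\cap f',\qquad x_{i+1}=e'\cap f'.
\]
Here $f[z,x_{i-1}]$ is free, $x_i$ lies on $e[u,x_{i-1}]$, and $x_{i+1}$ lies on~$f'[z,x_i]$.
Consider the simple closed curve
\[
W=f[z,x_{i-1}]\cup e[x_{i-1},x_i]\cup f'[x_i,z].
\]
The leg $e[u,x_i]$ meets~$W$ only in~$x_i$.
The leg $e'[u,x_{i+1}]$ meets~$W$ only in~$x_{i+1}$, because $f[z,x_{i-1}]$ is free and $e'$ is adjacent to~$e$.
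So both legs run on the side of~$W$ that contains~$u$, and thus they reach~$f'$ from the same side.
By definition, $D_i$ lies on this side of~$f'[z,x_i]$.
Hence $e'[u,x_{i+1}]$ reaches~$x_{i+1}$ from inside~$D_i$.
It meets the boundary of~$D_i$ only in its two ends, so it cuts~$D_i$ into two disks.
One of them is bounded by $\delta\cup\lambda(x_{i+1})$, and the unused parts at~$x_{i+1}$ do not start into it.
This disk is~$D_{i+1}$. \qed
\end{proof}

\begin{theorem}\label{thm:anchor}
If a fan-crossing drawing has a connected intersection graph of minimum degree at least three, then its anchor graph is $3$-colorable.
\end{theorem}
\begin{proof}
Otherwise, let $\B$ be a minimal induced subgraph of~$\A$ that is not $3$-colorable.
By~(C), Lemma~\ref{lem:free} applies to~$\B$.
For each edge~$uz$ of~$\B$, take a crossing with label~$uz$ and two free legs.
Draw an arc from $u$ to~$z$ very close to its link, on the side of the corner between the two legs.
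As the legs are free, this arc meets the given drawing only in $u$ and~$z$.
A free leg belongs to only one crossing, so the arcs can be chosen to be disjoint except for their ends.
We obtain a crossing-free drawing of~$\B$.

Let $Y$ be the union of the edges of the given drawing, with all vertices removed.
Since $\IG$ is connected, $Y$ is connected.
It is disjoint from the drawing of~$\B$, so it lies in a single face of~$\B$.
Each vertex of~$\B$ is an endpoint of an edge of the given drawing, and therefore lies on the boundary of this face.
Thus $\B$ is outerplanar and has a vertex of degree at most two, contradicting~(C). \qed
\end{proof}

\section{Coloring with three colors}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every fan-crossing drawing is $3$-colorable.
\end{theorem}
\begin{proof}
Suppose not, and delete edges until the drawing is a minimal counterexample.
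It is still fan-crossing, and by~(C) its intersection graph is connected and has minimum degree at least three.
By Theorem~\ref{thm:anchor}, its anchor graph has a proper $3$-coloring.
Give each edge the color of its anchor.
Crossing edges have anchors that are adjacent in~$\A$, so they get different colors, a contradiction. \qed
\end{proof}

Brandenburg~\cite[Theorem~1]{Br} proved that every graph with a simple adjacency-crossing drawing also has a simple fan-crossing drawing.
This gives the following.

\begin{corollary}\label{cor:thickness}
If a graph has a drawing in which no edge crosses two independent edges, then it has a $3$-colorable drawing of this kind.
In particular, its thickness is at most three.
\end{corollary}

For bipartite graphs, pattern~(III) is again irrelevant.

\begin{theorem}\label{thm:bip}
Every weakly fan-planar drawing of a bipartite graph~$\G$ is $2$-colorable.
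In particular, $\G$ has thickness at most two.
\end{theorem}
\begin{proof}
Suppose that $e_1,\dots,e_m$ is an odd cycle in~$\IG$, with indices taken modulo~$m$.
Let $v_i$ be the common endpoint of $e_{i-1}$ and~$e_{i+1}$.
Then $v_{i-1}$ and~$v_{i+1}$ are endpoints of~$e_i$, possibly the same one.
Let $e_i^+$ and~$e_i^-$ denote~$e_i$ directed away from $v_{i+1}$ and from~$v_{i-1}$, respectively.

For directed edges $e,f$ that cross, let $\sigma(e,f)=1$ if $f$ crosses~$e$ from right to left, and $\sigma(e,f)=-1$ otherwise.
This sign changes if we exchange the two edges or reverse one of them.
Put $s_i=\sigma(e_i^+,e_{i+1}^-)$.
Both $e_{i+1}^-$ and~$e_{i-1}^+$ are directed away from~$v_i$, so the absence of pattern~(II) gives
\[
s_i=\sigma(e_i^+,e_{i-1}^+)=-\sigma(e_{i-1}^+,e_i^+).
\]
On the other hand, $s_{i-1}=\sigma(e_{i-1}^+,e_i^-)$.
Hence $s_i=-s_{i-1}$ if $v_{i-1}=v_{i+1}$, and $s_i=s_{i-1}$ otherwise.
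So the number of indices~$i$ with $v_{i-1}=v_{i+1}$ is even.
For each of the other indices, an odd number, we have $e_i=v_{i-1}v_{i+1}$.

As $m$ is odd, the sequence $v_1,v_3,v_5,\dots$ returns to~$v_1$ after taking the step from $v_{i-1}$ to~$v_{i+1}$ once for every~$i$.
Dropping the steps that do not move leaves a closed walk of odd length in~$\G$, a contradiction. \qed
\end{proof}

The first statement of Theorem~\ref{thm:bip} fails for fan-crossing drawings.
Draw the five diagonals of a convex pentagon $p_0\dots p_4$, and subdivide~$p_0p_2$ by a vertex~$w$ between its two crossings.
Add an edge from~$p_1$ to a new leaf that crosses~$p_0w$, passes closely around~$w$, crosses~$wp_2$, and then ends.
The drawing is fan-crossing and the graph is a $6$-cycle with a pendant edge, but $\IG$ is a $7$-cycle.

\section{Three colors are necessary}

The diagonals of a convex pentagon need three colors, but they can be redrawn without crossings.
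We now show that redrawing does not always help.

\begin{theorem}\label{thm:lower}
There is a strongly fan-planar graph on $56$ vertices that has no $2$-colorable adjacency-crossing drawing.
\end{theorem}

We protect edges by copies of~$K_7$.
This device is due to Binucci et al.~\cite{Bi}, who proved a version of the next lemma for fan-planar drawings; it is also used in~\cite{CFKPS}.

\begin{lemma}\label{lem:k7}
In every adjacency-crossing drawing of~$K_7$, the crossed edges form a connected spanning subgraph.
\end{lemma}
\begin{proof}
Otherwise there is a set~$U$ of one, two, or three vertices such that no edge leaving~$U$ is crossed.
If $|U|=3$, these edges form a plane~$K_{3,4}$, which is impossible.
If $|U|=2$, they form a plane~$K_{2,5}$.
Only five pairs of the five other vertices share a face of it, while all ten pairs must be joined.
If $|U|=1$, number the other vertices $1,\dots,6$ in the order of their edges around the vertex of~$U$.
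The remaining edges lie in the complement of this star, which is an open disk.
So the edge~$14$ is crossed by the independent edges $25$ and~$36$, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Start with the wheel with rim $v_1\dots v_5$.
Extend each of its ten edges to a copy of~$K_7$, using five new vertices each time.
Then add the five \emph{diagonals}~$v_iv_{i+2}$, and call the result~$\G$.

To draw~$K_7$, take a $4$-cycle $abcd$ with a path $w_1w_2w_3$ inside it, and add the edges $aw_1$, $dw_1$, $bw_3$, and~$cw_3$.
Re-embed this plane graph so that $aw_1d$ is the outer face.
Insert all chords of the faces $abcd$, $aw_1w_2w_3b$, and $dw_1w_2w_3c$ as in a convex polygon, omitting the second copy of~$w_1w_3$.
Now draw the wheel so that its rim bounds an inner face, and put the diagonals into this face.
Attach a thin copy of the drawing of~$K_7$ along each wheel edge, outside this face, with~$ad$ as the wheel edge.
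Every crossing then lies in a bounded face of the uncrossed edges that looks like a convex quadrilateral or pentagon with some of its diagonals.
None of the patterns (I), (II), (III) occurs in such a face, so $\G$ is strongly fan-planar.

Consider any adjacency-crossing drawing of~$\G$.
By Lemma~\ref{lem:k7}, we can represent each wheel edge by an arc that runs along edges of its~$K_7$ that are crossed within this~$K_7$.
An edge with no endpoint in this~$K_7$ cannot cross such an edge, as this would create pattern~(I).
So the arc is disjoint from the arcs of all independent wheel edges and from all independent diagonals.
The wheel together with $v_iv_{i+2}$ and $v_{i+1}v_{i+3}$ has a $K_5$-minor.
By~(H), these two diagonals must therefore cross.
This holds for every~$i$, so $\IG$ contains a $5$-cycle. \qed
\end{proof}

\section{Edges crossed by several fans}

Adjacency-crossing drawings are the $1$-matching-planar drawings.
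We finally consider larger~$k$, where $k+1$ pairwise crossing segments show that $k+1$ colors may be needed.

\begin{theorem}\label{thm:k}
For $k\geq1$, every simple $k$-matching-planar drawing is $O(k^2)$-colorable.
\end{theorem}

Like Hendrey et al.~\cite{HKW}, we group the edges into stars and color the stars.
The saving comes from applying random sampling, in the manner of Clarkson and Shor~\cite{CS}, directly to the graph of conflicts between stars.

\begin{lemma}\label{lem:sample}
Let the edges of a graph~$H$ be represented by arcs as in~(H), except that independent edges may meet.
Suppose that each edge~$h$ has a set~$X(h)$ of at most $r\geq1$ vertices, not containing an endpoint of~$h$, such that every edge that is independent of~$h$ and meets it has an endpoint in~$X(h)$.
Then $H$ is $18(r+1)$-degenerate.
\end{lemma}
\begin{proof}
Consider a subgraph with $n$ vertices and $m$ edges.
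Select each of its vertices independently with probability $p=1/(r+1)$.
Keep an edge~$h$ if both its endpoints, but no vertex of~$X(h)$, are selected.
By~(H), the kept edges form a planar graph on the selected vertices.
Taking expectations, we get $p^2(1-p)^rm\leq3pn$.
Since $(1-p)^r>1/3$, it follows that $m\leq9(r+1)n$.
So the subgraph has a vertex of degree at most~$18(r+1)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:k}]
Let $\G$ be the drawn graph.
For each edge~$e$, let $C(e)$ be the vertex set of a maximal matching among the edges crossing~$e$.
This set has at most $2k$ vertices, is disjoint from~$e$, and contains an endpoint of every edge crossing~$e$.
By Lemma~\ref{lem:sample}, we can order the vertices so that each has at most $d=18(2k+1)$ earlier neighbors.
Call the earlier endpoint of an edge its \emph{owner}.
The edges at any one vertex have at most $d+1$ owners.
Hence the edges crossing~$e$ have at most $2k(d+1)$ owners.

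Define a graph~$H$ on the vertices of~$\G$ by joining $v$ and~$y$ if some edge~$e$ owned by~$v$ crosses some edge~$f$ owned by~$y$.
Note that $v\neq y$, since adjacent edges do not cross.
Fix such a pair $e,f$, with crossing~$x$, and represent~$vy$ by the arc $e[v,x]\cup f[x,y]$.
Let $X(vy)$ consist of the owners, other than $v$ and~$y$, of the edges that cross $e$ or~$f$.
The arc of an edge independent of~$vy$ runs along two other edges of~$\G$, which are owned by its endpoints.
If it meets the arc of~$vy$, then one of these edges crosses $e$ or~$f$.
So Lemma~\ref{lem:sample} applies to~$H$ with $r=4k(d+1)$, and $H$ has a proper coloring with $18(r+1)+1=O(k^2)$ colors.
Give each edge of~$\G$ the color of its owner. \qed
\end{proof}

\section{Open problems}

The following questions remain.
\begin{enumerate}
\item Is the largest thickness of a fan-crossing graph two or three?
For strongly fan-planar graphs this was asked in~\cite{CPS}.
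By Theorem~\ref{thm:lower}, a bound of two cannot be proved by coloring a suitable adjacency-crossing drawing.
\item Is every adjacency-crossing \emph{drawing} $3$-colorable?
Corollary~\ref{cor:thickness} may change the drawing.
An edge that violates the fan-crossing condition is crossed by exactly three edges, which form a triangle.
Coloring such edges last shows that four colors always suffice.
\item Does every bipartite fan-crossing graph have thickness at most two?
\item Is every simple $k$-matching-planar drawing $O(k)$-colorable?
\end{enumerate}

\end{document}
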